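\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\bf C}}
\newcommand{\bP}{{\bf P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\amp}{\mathop{\rm amp}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\grDR}{{\rm gr}^F_m{\rm DR}}
\newcommand{\sh}[1]{\langle #1\rangle}
\begin{document}

\title{Vanishing theorems for arbitrary Schur functors\\ and their optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $E$ be an ample vector bundle of rank $e$ on a smooth complex
projective variety $X$ of dimension $n$. Laytimi and Nahm [LN1] raised the
problem of finding the exact range in which $H^{p,q}(X,S_\lambda E)$
vanishes, for any partition $\lambda$. For hooks they obtained a range
which widens as $p$ or $q$ approaches $n$. Its final form is in [LN4],
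together with an example with $p=n$ where it is sharp.

For other partitions there is a bound of Sommese's type, which does not
involve $n-p$ [So], [LN2], [LN3]. Chaput [Ch] extended the hook theorem to
products of hooks, and Manivel [Ma] treated twists by high powers of
$\det E$. The case $p=n$ is the subject of a conjecture in [La]. Our
concern is the case $p<n$.

We first extend the hook theorem to a product of one symmetric power and
any number of exterior powers (Theorem 2.2). The new bound is attained
outside a strip around $p=q$, and so is the hook bound. It gives a theorem
for every partition and every rank. Then, for an arbitrary partition and
large rank, we determine the optimal bound exactly when $n-p\leq\lambda_2$,
and at every other value of $n-p$ where its order of growth in $e$ changes
(Theorem 2.5). For the remaining values we determine it up to an error
independent of $e$. The problem is thus not solved in full. What is left
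is listed at the end.

\section{Statement and Results}

For a partition $\lambda$ we write $|\lambda|$ for the weight,
$\ell(\lambda)$ for the length and $\lambda'$ for the transpose, and we put
$w(\lambda)=\sum_i(i-1)\lambda_i$. Let $\Gamma^\alpha_k$ be the Schur
functor of the hook $(\alpha+1,1^{k-\alpha-1})$, and let $\delta(x)$ be the
largest integer $\rho$ with $\binom\rho2\leq x$. All varieties called $X$
are smooth and projective.
\medskip

{\bf Theorem 2.1} ([LN1]) {\bf :} {\it Let $E$ be ample and
$\rho=\delta(\min(n-p,n-q))$. Then $H^{p,q}(X,\Gamma^\alpha_kE)=0$ for
$p+q-n>(\rho+\alpha)(e-k+\alpha)+\alpha(\rho-1)$.}
\medskip

Our first result is the following extension.
\medskip

{\bf Theorem 2.2 :} {\it Fix $\alpha\geq0$ and $1\leq h_j\leq e_j$ for
$j=1,\ldots,m$. For ample bundles $E_j$ of ranks $e_j$ on $X$ put
${\cal E}=S^\alpha E_1\otimes\bigotimes_j\Lambda^{h_j}E_j$. Let
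$$\beta(a)=\max\Bigl\{\alpha(e_1-h_1+\rho_1-1)+\sum_j\rho_j(e_j-h_j)\Bigr\},$$
the maximum being over the integers $1\leq\rho_j\leq h_j$ with
$\sum_j\binom{\rho_j}2\leq a$.

(i) $H^{p,q}(X,{\cal E})=0$ for $p+q-n>\beta(\min(n-p,n-q))$.

(ii) If $a,b\geq0$ and $|a-b|\geq\alpha+\sum h_j$, there are $X$ and ample
$E_j$ with $n=a+b+\beta(\min(a,b))$ and $H^{n-a,n-b}(X,{\cal E})\neq0$.}
\medskip

For $m=1$, part (i) contains Theorem 2.1. For $\alpha=0$ and $E_j=E$, the
bound of [Ch] is $\delta(n-p)\sum(e-h_j)$. There each factor uses the whole
of $n-p$, whereas here the factors share it.

If $c=\max(\lambda_2,1)$, then $S_\lambda E$ is a direct summand of
$S^{\lambda_1-c}E\otimes\bigotimes_{j\leq c}\Lambda^{\lambda'_j}E$. Hence:
\medskip

{\bf Corollary 2.3 :} {\it Let $E$ be ample of rank $e\geq\ell(\lambda)$,
and form $\beta$ with $m=c$, $\alpha=\lambda_1-c$, $h_j=\lambda'_j$,
$e_j=e$. Then $H^{p,q}(X,S_\lambda E)=0$ for
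$p+q-n>\beta(\min(n-p,n-q))$.}
\medskip

Now fix $\lambda$ of weight $k$ and length $\ell$. Denote by
$v_\lambda(e,a)$ the {\it optimal bound}: the largest value of $p+q-n$ such
that $n-p=a$ and $H^{p,q}(X,S_\lambda E)\neq0$ for some $X$, of any
dimension, and some ample $E$ of rank $e$.

Read the boxes of $\lambda$ row by row, from left to right. For
$\lambda_1\leq r\leq k$ let $\kappa^r$ be the partition formed by the first
$r$ boxes, and put
$$a_r=w(\kappa^r),\qquad a_{k+1}=\infty\ .$$
The $a_r$ increase strictly. They begin with $0,1,\ldots,\lambda_2$, and
$a_k=w(\lambda)$. Suppose that $\kappa^r$ has exactly $i$ complete rows of
$\lambda$ and $s$ further boxes. Let ${\cal T}_r$ be the set of partitions
$(r,\tau)$ where $\tau$ is obtained from
$(\lambda_{i+1},\lambda_{i+2},\ldots)$ by removing $s$ boxes in distinct
columns.
\medskip

{\bf Theorem 2.4 :} {\it Let $E$ be ample of rank $e$ and $a=a_r$. If
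$q-a>(r-1)e-k$, then}
$$H^{n-a,q}(X,S_\lambda E)\simeq
\bigoplus_{\nu\in{\cal T}_r}H^{n,q+a}(X,S_\nu E)\ .$$

For a partition $\nu$ of length at most $e$ put
$$f(\nu,e)=\sum_{i=1}^e\max(\nu_{\nu_i+1}-\nu_i,\,0)\ .$$
This is the number of boxes $(i,j)$ outside $\nu$ with $i\leq e$ and
$\nu_i<\nu'_j$.
\medskip

{\bf Theorem 2.5 :} {\it Let $\lambda$ be any partition of weight $k\geq1$
and length $\ell$, and let $\lambda_1\leq r\leq k$.

(i) If $e>r\ell$, then
$$v_\lambda(e,a_r)=\max_{\nu\in{\cal T}_r}f(\nu,e)-2a_r\ .$$

(ii) If $e>r\ell$ and $a_r\leq a<a_{r+1}$, then
$r(e-\ell-1)\leq v_\lambda(e,a)\leq re-k$.

(iii) In every rank $e\geq\ell$, the bound $\beta(a)$ of Corollary 2.3
equals $v_\lambda(e,a)$ in the following cases: $\lambda$ is a hook;
$a\geq w(\lambda)$; $\lambda=(t^\ell)$ and
$t\binom\rho2\leq a<t\binom\rho2+\rho$ for some $1\leq\rho\leq\ell$.}
\medskip

For $\ell=2$ and $e>2k$ this settles all $a$: the optimal bound is
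$(\lambda_1+a)(e-2)-2a$ for $a<\lambda_2$, and $k(e-1)-2\lambda_2$
otherwise. For $\lambda=(2,2,1)$, $n-p=1$ and $e>9$ it is $3e-8$. Here
[LN2] gives $5e-13$, the product theorem of [Ch] applied to the two columns
gives $4e-10$, and Corollary 2.3 gives $3e-7$.
\medskip

Our examples will first be constructed with weaker positivity. The next
lemma, which is standard, repairs this.
\medskip

{\bf Lemma 2.6 :} {\it Let ${\cal E}$ be a tensor product of Schur functors
of nef bundles $E_j$, of total weight $k\geq1$. Suppose that
$H^{p,q}(X,{\cal E}\otimes L)\neq0$, where $L$ is ample, or $L$ is nef and
big and $p=n$. Then there is a non-vanishing example with the same $n,p,q$
and ranks, with ample $E_j$ and trivial $L$. In such an example one can
raise either $n-p$ or $n-q$ by one, keeping the other and $p+q-n$ fixed.}
\medskip

{\it Proof:} In the nef and big case we may assume, after blowing up, that
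$L-\Delta$ is ample, where $\Delta$ has simple normal crossings and
coefficients in $[0,1)$. By [KMM, Thm.~1-1-1] there is a smooth finite cover
$\pi:Y\to X$ on which $\pi^*(L-\Delta)$ is integral and such that
$K_X\otimes L$ is a direct summand of $\pi_*\cO(K_Y+\pi^*(L-\Delta))$. So we
may take $L$ ample.

On a smooth finite cover $L$ becomes a power $M^k$ [B-G],
[Laz, Thm.~4.1.10]. The pull-back is injective on Dolbeault cohomology, and
we replace $E_j$ by $E_j\otimes M$.

Finally, take a curve $C$ with $K_C=M^k$, $M$ ample, and the bundles
$E_j\boxtimes M$ on $X\times C$. Both $H^{0,1}(C,K_C)$ and $H^{1,0}(C,K_C)$
are non-zero, so the K\"unneth formula applies. $\hfill\Box$

\section{Proof of Theorem 2.2}

The curvature makes the Dolbeault complex of $E^{\otimes k}$ a module over a
polynomial ring. We shall test it against other modules.

Let $E_1,\ldots,E_m$ be hermitian holomorphic bundles, $k_j\geq1$ and
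$k=\sum k_j$. Let $\cA$ be the Dolbeault complex of
$\bigotimes E_j^{\otimes k_j}$, in all bidegrees. Let $x_i$ be the Chern
curvature acting on the $i$-th of the $k$ factors. These operators have type
$(1,1)$, and they commute with each other and with $\bar\partial$. Let
$\Sigma=\prod\mathfrak S_{k_j}$ act by permuting the factors, {\it twisted
by the sign}. Then $\cA$ is a complex of modules over
$$B=R\rtimes\Sigma,\qquad R=\C[x_1,\ldots,x_k],\qquad\deg x_i=1\ .$$

Let $N$ be a graded $B$-module, or a bounded complex of such, with
cohomology bounded below in degree. Take a graded projective resolution
$N_\bullet$. In $\Hom_B(N_\bullet,\cA)$, give bidegree $(p,q)$ to the maps
which send the part of degree $j$ of $N_i$ to forms of type $(p+j,q+j-i)$.
The total differential has bidegree $(0,1)$. Call the cohomology
$\cH^{p,q}(N)$. Exact triangles yield long exact sequences in $q$, and
$$\cH^{p,q}(N\sh j[i])=\cH^{p+j,\,q+j-i}(N),$$
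where $\sh j$ raises degrees by $j$. Moreover,
\begin{equation}\label{deg}
\cH^{p,q}(N)=0\quad\mbox{if the cohomology of $N$ lies in degrees }>n-p\ .
\end{equation}
We write $\amp N\leq D$ if $\cH^{p,q}(N)=0$ whenever $p+q-n>D$.

For $m=1$ let $V_\lambda$ be the irreducible $\mathfrak S_k$-module and
$U_\lambda=V_\lambda\otimes\sgn$. Then
$\cH^{p,q}(R\otimes U_\lambda)=H^{p,q}(X,S_\lambda E)$. In the same way $R$
corresponds to $\Lambda^kE$, and $P_i=R\otimes\Lambda^i\C^k$ to
$S^iE\otimes\Lambda^{k-i}E$. For $m>1$ we use exterior tensor products
$\boxtimes$ of modules for the single factors.
\medskip

{\bf Lemma 3.1 :} {\it Twist $\cA$ by a line bundle $L$ such that
$\cO(k_1,\ldots,k_m)\otimes L$ is ample on the fibre product $\bP$ of the
$\bP(E_j)$. Then the trivial module satisfies
$\amp\C\leq\sum(e_j-k_j)$.}
\medskip

{\it Proof:} Let ${\cal F}^P$ be the vector bundle on $X$ of $L$-valued
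$P$-forms on the total space of $\bigoplus E_j^*$ which have weight $k_j$
for the scaling of $E_j^*$. Let $z$ stand for the fibre coordinates. Using
the covariant differentials $\nabla z$ in place of $dz$ splits
${\cal F}^P$ smoothly into products of forms on $X$ with exterior and
symmetric powers of the $E_j$. Up to sign, $\bar\partial\nabla z$ is the
curvature applied to $z$. So the Dolbeault complex of ${\cal F}^{p+k}$ is
the complex obtained from the Koszul resolution of $\C$, and
$\cH^{p,q}(\C)=H^q(X,{\cal F}^{p+k})$.

The local cohomology of differential forms at the origin of a vector space
has weights $\leq0$. Hence we may remove the loci where one of the $m$
components vanishes. What remains is a $(\C^*)^m$-bundle over $\bP$. The
forms of the given weights then have a filtration by copies of
$\Omega_{\bP}^{P-i}\otimes\cO(k_1,\ldots,k_m)\otimes L$, $0\leq i\leq m$.
By the Kodaira-Akizuki-Nakano theorem their $H^q$ vanishes for
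$P-m+q>n+\sum(e_j-1)$. $\hfill\Box$
\medskip

From now on the $E_j$ are ample and $\cA$ is not twisted.

Let $X'$ be a projective manifold, homogeneous under a compact group. Let
$F$ be a nef bundle of rank $r$ and $L$ an ample line bundle on $X'$, both
homogeneous. Let $N$ be the space of invariant forms with values in
$F^{*\otimes k}\otimes L^{-1}$. Assume that they all have types $(j,j+b)$
with $b$ fixed. Then $\bar\partial=0$ on $N$. With the grading by $j$, the
curvature of $F^*$ and the untwisted permutations, $N$ is a graded
$B$-module.
\medskip

{\bf Lemma 3.2 :} {\it One has $\amp N\leq er-k+b-\dim X'$. For several
factors, the sum of these bounds holds for the exterior product of such
modules.}
\medskip

{\it Proof:} Put $n'=\dim X'$ and apply Lemma 3.1 to $E\boxtimes F$ and $L$
on $X\times X'$. The invariant part of the Dolbeault complex is a direct
summand. It equals $\cA\otimes N^*$, where $x_i$ acts as
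$x_i\otimes1-1\otimes{}^tx_i$. The Koszul complex of this module is
$\Hom_B(N_\bullet,\cA)$ for the resolution
$N_i=R\otimes\Lambda^i\C^k\otimes N$ of $N$. Hence $\cH^{p,q}(N)$ is a direct
summand of the group $\cH^{p+n',\,q+n'-b}(\C)$ of $X\times X'$, and the
bound follows.

For several factors use $X\times\prod X'_j$. The line bundle in Lemma 3.1 is
then the restriction of an ample one on $\prod\bP(E_j\boxtimes F_j)$.
$\hfill\Box$
\medskip

Take for $X'$ a point. This amounts to passing to a direct sum of copies of
$E$, a device due to Manivel (see [E-L]). Since $(\C^r)^{\otimes k}$
contains $U_\nu$ when $\nu_1\leq r$, the simple modules satisfy
\begin{equation}\label{simple}
\amp U_\nu\leq\nu_1e-k\ .
\end{equation}

Next let $G$ be the Grassmannian with universal sequence
$0\to S\to\cO^{r+k}\to F\to0$, where $F$ has rank $r$. Take $L=\det S^*$ and
the group $U(r+k)$. Let $\sigma_s$ be the complete symmetric polynomial of
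degree $s$ in the $x_i$, and put
$$\chi(t)=t^r+\sigma_1t^{r-1}+\cdots+\sigma_r,\qquad
W_r=R/(\chi(x_1),\ldots,\chi(x_k))\ .$$

{\bf Lemma 3.3 :} {\it For $G$ one has $b=k$ and $N\simeq W_r$, and the
$\chi(x_i)$ form a regular sequence. If $|\kappa|=k$ and
$\ell(\kappa)\leq r$, then $V_\kappa$ occurs in $N$ in the degrees
$w(\kappa)$ and $k(r-1)-w(\kappa)$.}
\medskip

{\it Proof:} By the Cauchy formula, the forms of type $(j,j')$ decompose into
$$(S_\pi F^*\otimes S_{\pi'}S)\otimes(S_\eta F\otimes S_{\eta'}S^*),
\qquad|\pi|=j,\ |\eta|=j'\ .$$
After tensoring by $F^{*\otimes k}\otimes\det S$, invariance in $S$ forces
$\eta=(k,\pi)$. Thus $b=k$. The shape $\eta/\pi$ is a horizontal strip. Its
row lengths $m_0,\ldots,m_{r-1}$ form an arbitrary composition of $k$, and
$j=\sum im_i$. The invariants in $F$ form the permutation module of this
composition. Hence $\dim N=r^k$. Taking for the composition $\kappa$, or
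$\kappa$ reversed, gives the last assertion.

Let $v\in A^{1,0}(\Hom(F^*,S^*))$ be the second fundamental form and $u$ its
adjoint. The curvatures of $F^*$ and $S^*$ are $uv$ and $vu$. The
restriction $\xi$ of $u^{\otimes k}$ to $\Lambda^kS^*$ is a symmetric element
of $N$ of degree $0$. Since $(uv)u=u(vu)$, a symmetric polynomial in the
$x_i$ acts on $\xi$ as the corresponding characteristic form of $S^*$. The
entries of $u,v$ are odd, so $\det(1-zuv)\det(1-zvu)=1$. The Cayley-Hamilton
theorem for $uv$ now gives $\chi(x_i)\xi=0$. We obtain a map $W_r\to N$.

Let $\phi\in R$ be homogeneous of degree $k(r-1)$. Apply $v^{\otimes k}$ to
$\phi\xi$, project to $\Lambda^kS^*$ and integrate over $G$. Up to a
non-zero constant, the result is the characteristic number of $S^*$ for the
symmetrization of $x_1\cdots x_k\phi$. By Schubert calculus this is the
coefficient of the Schur polynomial $(x_1\cdots x_k)^r$. It is therefore a
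non-zero multiple of
$$\int_{|x_i|=1}\phi\cdot(x_1\cdots x_k)^{1-r}\prod_{i<j}|x_i-x_j|^2\ .$$
Let $\psi\neq0$ be homogeneous, of degree $<r$ in each variable. For
$\phi=(x_1\cdots x_k)^{r-1}\bar\psi(x^{-1})\psi(x)$ the integral is positive.
So $\psi\xi\neq0$. These $\psi$ span a space of dimension $r^k$, hence
$W_r\to N$ is onto.

It remains to see that the $\chi(x_i)$ have no common zero other than $0$.
They then form a regular sequence, and $\dim W_r=r^k$. Put
$\Pi(t)=\prod(t-x_i)$. The polynomial $Q=\chi\Pi$ is $t^{r+k}$ plus terms of
degree $<k$. At a common zero, $\Pi$ divides $Q$ and $Q'$. So it divides
$(r+k)Q-tQ'$, which has degree $<k$ and must vanish. Thus $Q=t^{r+k}$ and
$x=0$. $\hfill\Box$
\medskip

Lemmas 3.2 and 3.3 give, for all $r_j\geq1$,
\begin{equation}\label{W}
\amp(W_{r_1}\boxtimes\cdots\boxtimes W_{r_m})\leq\sum_jr_j(e_j-k_j)\ .
\end{equation}

We say that a complex has {\it order} $\geq d$ if it is a finite iterated
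extension of complexes $(R\otimes U)\sh j[i]$ with $U$ in degree $0$,
$i\geq0$ and $j\geq d+i$. Then its $\cH^{p,q}$ vanishes for
$\max(p,q)>n-d$. Orders add under $\boxtimes$.

In the next two lemmas $k$, $e$ and $R$ refer to one factor. For the other
factors we fix a complex $N'$ of order $\geq d\geq0$, and we assume that
\begin{equation}\label{hyp}
\amp(W_r\boxtimes N')\leq r(e-k)+D\quad\mbox{for all }r\geq1\ .
\end{equation}

{\bf Lemma 3.4 :} {\it There are complexes $G_r$ of order $\geq\binom r2$,
depending only on $k$ and $r$, such that $R$ is an iterated extension of
$G_1,\ldots,G_k$. If $e\geq k$, then (\ref{hyp}) implies
$\amp(G_r\boxtimes N')\leq r(e-k)+D$.}
\medskip

{\it Proof:} We use complexes of Eagon-Northcott type. Work on
$\bP^{r-1}_R$, with coordinates $c_0,\ldots,c_{r-1}$, and give $c_s$ the
internal degree $s$. Put $g(t)=\sum c_st^{r-s}$. Let $V\subset\C^k$ be the
hyperplane $\sum y_i=0$, and let ${\cal K}$ be the Koszul complex of
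$$V\sh r\otimes\cO(-1)\to\cO,\qquad y\mapsto\sum y_i\,g(x_i)\ .$$
Put $Y_r(j)=R\Gamma({\cal K}(j))$, $Y_0(j)=0$ and $G_r=Y_r(-1)$. Restriction
to $c_0=0$ gives triangles
\begin{equation}\label{tri}
Y_r(j-1)\stackrel{c_0}{\longrightarrow}Y_r(j)\longrightarrow Y_{r-1}(j)\sh j\ .
\end{equation}

The term $\Lambda^iV$ contributes an $H^0$ for $i\leq j$, in degrees
$\geq ri$. It contributes an $H^{r-1}$ for $i\geq j+r$, in homological
position $i-r+1$ and in degrees $\geq i+\binom r2+(r-1)j$. There are no other
contributions. Hence $G_r$ has order $\geq\binom r2$, the $Y_r(j)$ with
$j\geq0$ lie in degrees $\geq0$, and $Y_k(0)=R$. The first assertion follows
from (\ref{tri}) with $j=0$.

The direct limit $T$ of the $Y_r(j)$ is the complex ${\cal K}$ on the chart
$c_0=1$. It is quasi-isomorphic to the Koszul complex of the $k$ elements
$g(x_i)+c_r$ over $R[c_1,\ldots,c_r]$. Filter the latter by the powers of the
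ideal generated by the $c_s-\sigma_s$. The graded pieces are sums of
complexes $W_r\sh j$, with $j\geq0$ tending to infinity. By (\ref{deg}) and
(\ref{hyp}), $\amp(T\boxtimes N')\leq r(e-k)+D$.

We prove this bound for $Y_r(j)\boxtimes N'$, $j\geq-1$, by induction on
$r$. Fix $p$. For large $j$ the groups $\cH^{p,q}$ are those of
$T\boxtimes N'$, by (\ref{deg}) and (\ref{tri}). We descend from $j\geq0$ to
$j-1$ by (\ref{tri}), since its third term obeys the bound
$(r-1)(e-k)+D\leq r(e-k)+D$. $\hfill\Box$
\medskip

The next proof adapts the induction of [LN1], with $W_r$ in the role of the
flag bundles.
\medskip

{\bf Lemma 3.5 :} {\it Assume (\ref{hyp}). Let $k=h+\alpha$,
$1\leq\rho\leq h$ and $n-d-\max(p,q)<\binom{\rho+1}2$. Then
$\cH^{p,q}(P_\alpha\boxtimes N')=0$ for}
$$p+q-n>D+\rho(e-h)+\alpha(e-h+\rho-1)\ .$$

{\it Proof:} Let $u$ denote that one of the two coordinates $p,q$ which is
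larger in the given bidegree. Put $s=\alpha+\rho$ and
$$g(i)=\binom{s-i+1}2,\qquad b(i)=s(e-k+s-1)-(s-i)(s-i-1)\ .$$
Consider the set $\Omega$ of triples $(i,p,q)$ with $0\leq i<s$,
$$u+g(i)>n-d\quad\mbox{and}\quad p+q-n>D+b(i)\ .$$
It contains the given triple, with $i=\alpha$. Suppose that
$\cH^{p,q}(P_i\boxtimes N')\neq0$ for some triple in $\Omega$. Then
$u\leq n-d$, so we can choose one for which $(u+g(i),i)$ is
lexicographically maximal. Put $r=s-i$.

The Koszul resolution of $W_r$ has the terms $P_i\sh{ri}$. In the resulting
spectral sequence, our group contributes to
$\cH^{p-ri,\,q-(r-1)i}(W_r\boxtimes N')$. The differentials connect it with
the groups of the triples
$$(i+x,\ p+rx,\ q+(r-1)x+\sgn x),\qquad x\neq0\ .$$
We claim that these groups vanish.

For $x>0$, $u$ grows by at least $(r-1)x+1$. If $x\geq r$, this is at least
$g(i)$, so $u$ exceeds $n-d$ and the group is zero. If $0<x<r$, then $g$
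drops by $rx-\binom x2\leq(r-1)x+1$, so $u+g$ does not decrease. For $x<0$,
$u$ drops by at most $r|x|$ and $g$ grows by more than $r|x|$. In the last
two cases $p+q$ changes by $(2r-1)x+\sgn x$ and $b$ by $(2r-1)x-x^2$. The new
triple thus lies in $\Omega$ and has a larger pair $(u+g,i)$, which proves
the claim.

So our group survives. But
$$p+q-n-(2r-1)i>D+b(i)-(2r-1)i=D+r(e-k)+i(e-k+i)\ ,$$
and $e-k+i\geq0$ because $\Lambda^{k-i}E\neq0$. This contradicts
(\ref{hyp}). $\hfill\Box$
\medskip

We can now prove part (i). Take $k_1=h_1+\alpha$, and $k_j=h_j$ for
$j\geq2$. Put $a=\min(n-p,n-q)$. The bundle ${\cal E}$ corresponds to
$P_\alpha\boxtimes R\boxtimes\cdots\boxtimes R$. By Lemma 3.4 it suffices to
treat $P_\alpha\boxtimes N'$ for
$$N'=G_{\rho_2}\boxtimes\cdots\boxtimes G_{\rho_m},\qquad1\leq\rho_j\leq h_j\ .$$
This complex has order $\geq d=\sum_{j\geq2}\binom{\rho_j}2$, so we may assume
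$d\leq a$. Start from (\ref{W}) and apply Lemma 3.4 to one factor after
another. This yields (\ref{hyp}) with $D=\sum_{j\geq2}\rho_j(e_j-h_j)$.

If $\delta(a-d)\leq h_1$, we conclude by Lemma 3.5 with
$\rho=\rho_1=\delta(a-d)$. Otherwise $\rho_1=h_1$ is admissible in the
definition of $\beta(a)$. In this case we view
$S^\alpha E_1\otimes\Lambda^{h_1}E_1$ as a direct summand of
$\Lambda^{h_1}E_1\otimes E_1^{\otimes\alpha}$, and apply Lemma 3.4 to these
$\alpha+1$ factors too. The resulting bound is
$D+h_1(e_1-h_1)+\alpha(e_1-1)\leq\beta(a)$. This proves (i).
\medskip

The examples for (ii) generalize those known for symmetric powers [PLS],
[LN4].
\medskip

{\bf Lemma 3.6 :} {\it Let $\ell(\kappa)\leq r$ and $k=|\kappa|\geq1$. There
are $X$, a nef bundle $F$ of rank $r$ and an ample $L$ such that
$H^{p,q}(X,S_\kappa F\otimes L)\neq0$, where
$$n-p=w(\kappa),\quad n-q=w(\kappa)+k,\quad p+q-n=k(r-1)-2w(\kappa)\ .$$
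The same holds with $p$ and $q$ exchanged.}
\medskip

{\it Proof:} Invariant forms on a hermitian symmetric space are parallel.
They are therefore harmonic, also on compact quotients. For the first
assertion take $X=G$, use Lemma 3.3 in degree $w(\kappa)$ and apply Serre
duality.

For the second take a smooth compact quotient of the bounded domain dual to
$G$ [Bo]. There the curvatures change sign, so $F^*$ is nef and $\det S$ is
ample. The invariant forms are again given by $N$. Use Lemma 3.3 in degree
$k(r-1)-w(\kappa)$. $\hfill\Box$
\medskip

Let $(\rho_j)$ realize $\beta(\min(a,b))$. Apply Lemma 3.6 in rank
$e_j-h_j+\rho_j$, to $\kappa=(\alpha+1,1^{\rho_1-1})$ for $j=1$ and to
$\kappa=(1^{\rho_j})$ for $j\geq2$. Call the bundles $F_j$. On the product of
the $m$ varieties put $E_j=F_j\oplus\cO^{h_j-\rho_j}$. Then ${\cal E}$ has the
product of the $S_\kappa F_j$ as a direct summand. The K\"unneth formula
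gives a non-zero group with $p+q-n=\beta(\min(a,b))$. The numbers $n-p$ and
$n-q$ are, in either order,
$$\sum\binom{\rho_j}2\leq\min(a,b)\quad\mbox{and}\quad
\sum\binom{\rho_j}2+\alpha+\sum\rho_j\leq\max(a,b)\ .$$
Lemma 2.6 completes the proof of (ii). $\hfill\Box$

\section{Proof of Theorems 2.4 and 2.5}

We keep the notation of section 3, with $m=1$.

Recall two facts on symmetric groups [Mac, Ch.~I]. The module $V_\nu$ has
$\mathfrak S_r$-invariants if and only if $\nu_1\geq r$, and for $\nu_1=r$
they form the $\mathfrak S_{k-r}$-module $V_{(\nu_2,\nu_3,\ldots)}$. For
$|\kappa|=r$, the module $V_\kappa$ first occurs in $\C[x_1,\ldots,x_r]$ in
degree $w(\kappa)$, with multiplicity one.

The restriction of $V_\lambda$ to $\mathfrak S_r\times\mathfrak S_{k-r}$ is
$\bigoplus V_\kappa\otimes V_{\lambda/\kappa}$, over $\kappa\subset\lambda$ of
weight $r$. Among these $\kappa$, the function $w$ is minimal only at
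$\kappa^r$. So the $\mathfrak S_r$-invariants of $R\otimes V_\lambda$ begin in
degree $a_r$, where they equal $V_{\lambda/\kappa^r}$. By Pieri's rule this is
the sum of the $V_\tau$ with $(r,\tau)\in{\cal T}_r$.

Let $a_r\leq a<a_{r+1}$, and let $P$ be the quotient of $R\otimes U_\lambda$
by its part of degree $>a$. By (\ref{deg}),
$$H^{n-a,q}(X,S_\lambda E)=\cH^{n-a,q}(P)\ .$$
By what precedes, the composition factors $U_\nu\sh j$ of $P$ have
$\nu_1\leq r$. So (\ref{simple}) gives
\begin{equation}\label{up}
v_\lambda(e,a)\leq re-k\ .
\end{equation}

Now let $a=a_r$. The factors with $\nu_1=r$ lie in the top degree, and they
form the submodule $K=\bigoplus_{\nu\in{\cal T}_r}U_\nu\sh a$. By
(\ref{simple}), $\amp(P/K)\leq(r-1)e-k$. Hence
$\cH^{n-a,q}(P)\simeq\cH^{n-a,q}(K)$ for $q-a>(r-1)e-k$. Finally, by
(\ref{deg}),
$$\cH^{n-a,q}(U_\nu\sh a)=\cH^{n,q+a}(U_\nu)=H^{n,q+a}(X,S_\nu E)\ .$$
This proves Theorem 2.4. $\hfill\Box$
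\medskip

For Theorem 2.5 we need to control the right hand side of Theorem 2.4. We
first construct examples. The examples for the transposed partition will
then give the vanishing.
\medskip

{\bf Lemma 4.1 :} {\it Let $\ell(\nu)\leq e$. There are $X$ and a quotient
bundle $E$ of $\cO_X^{e+\nu_1}$ of rank $e$, such that the map from $X$ to
the Grassmannian is birational onto its image and}
$$H^{f(\nu,e)}(X,K_X\otimes S_\nu E\otimes\det E)\neq0\ .$$

{\it Proof:} We use induction on $|\nu|$. For $\nu=0$ take a point.
Otherwise let $d$ be the largest integer with $\nu_d\geq d$. Only the rows of
length $<d$ contribute to $f(\nu,e)$.

Suppose that $\nu_{d+1}=d$. Delete this row to get $\mu$. Then
$f(\mu,e-1)=f(\nu,e)$. Take the example $E_0$ for $(\mu,e-1)$ and put
$E=E_0\oplus\cO$. Then $S_\mu E_0$ is a direct summand of $S_\nu E$.

Suppose that $\nu_{d+1}<d$. Shorten each of the first $d$ rows by one to get
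$\mu$. The terms of $f$ with $i>d$ drop by one and the others remain zero.
So $f(\mu,e)=f(\nu,e)-(e-d)$. Take the example $(X_0,E_0)$ for $(\mu,e)$. Let
$\pi:X\to X_0$ be the bundle of lines $M\subset E_0\oplus\cO$, and let $E$ be
the quotient by $M$. Then
$$K_{X/X_0}\otimes S_\nu E\otimes\det E=S_\nu E\otimes M^e\ .$$
By Bott's theorem the only non-zero direct image of this bundle is
$R^{e-d}\pi_*$. It is the Schur power of $E_0\oplus\cO$ for
$$(\nu_1,\ldots,\nu_d,\ d,\ \nu_{d+1}+1,\ldots,\nu_e+1)\ ,$$
which has $S_\mu E_0\otimes\det E_0$ as a direct summand. This gives the
non-vanishing.

At a general point of $X$, the kernel of
$\C^{e+\nu_1}=\C^{e+\mu_1}\oplus\C\to E$ meets the first summand in the
kernel of $\C^{e+\mu_1}\to E_0$. So it determines the point of $X_0$, and
then the line $M$. $\hfill\Box$
\medskip

We shall use three results of M.~Saito on pure polarizable Hodge modules
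${\cal N}$, taken as right $D$-modules, on smooth projective varieties.

(a) For a morphism $\psi$, the complex $R\psi_*\grDR\,{\cal N}$ is the direct
sum of the complexes $\grDR({\cal N}^i)[-i]$, where the Hodge modules
${\cal N}^i$ are the perverse cohomologies of $\psi_*{\cal N}$ [Sa1].

(b) If $A$ is ample, then $\grDR\,{\cal N}\otimes A$ has no hypercohomology
in positive degrees [Sa2, Prop.~2.33].

(c) For the intersection complex of a subvariety with resolution $g:X'\to Z$,
the first non-zero complex $\grDR$ is the sheaf $g_*K_{X'}$, placed in degree
$0$ [Sa3].
\medskip

{\bf Proposition 4.2 :} {\it Let $\nu\neq0$ and let $E$ be ample of rank
$e\geq\max(\ell(\nu),\,\nu_1+\ell(\nu)-2)$. Then $H^{n,q}(X,S_\nu E)=0$ for
$q>f(\nu,e)$.}
\medskip

{\it Proof:} Put $k=|\nu|$, $r=\nu_1$, $l=\ell(\nu)$ and
$\mu=(\nu'_1-1,\ldots,\nu'_r-1)$. Consider the boxes $(i,j)$ of the
$e\times r$ rectangle which lie outside $\nu$. Those with $\nu_i<\nu'_j$ are
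counted by $f(\nu,e)$. Since $\mu'_{i-1}=\nu_i$, those with $\nu_i\geq\nu'_j$
are counted by $f(\mu,r)$. Thus
\begin{equation}\label{dual}
f(\nu,e)+f(\mu,r)=er-k\ .
\end{equation}

Let $G$ now be the Grassmannian of quotients $F$ of rank $r$ of
$\C^{r+l-1}$. Lemma 4.1 for $(\mu,r)$ gives a map $g:X'\to G$, birational
onto its image $Z$. We have $S_\mu F\otimes\det F=S_{\nu'}F$, and the higher
direct images of $K_{X'}$ vanish by the Grauert-Riemenschneider theorem. So
$$H^{f(\mu,r)}(G,\,g_*K_{X'}\otimes S_{\nu'}F)\neq0\ .$$
Moreover $S_\nu E\boxtimes S_{\nu'}F$ is a direct summand of
$\Lambda^k(E\boxtimes F)$. By (\ref{dual}) it suffices to show that
\begin{equation}\label{goal}
H^q\bigl(X\times G,\ (K_X\boxtimes g_*K_{X'})\otimes\Lambda^k(E\boxtimes F)\bigr)=0
\quad\mbox{for }q>er-k\ .
\end{equation}

Consider the projections
$$X\times G\stackrel\pi\longleftarrow\bP=\bP(E\boxtimes F)
\stackrel\psi\longrightarrow\bP(E\otimes\C^{r+l-1})\ .$$
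The bundle $\cO_{\bP}(1)$ is the pull-back under $\psi$ of an ample one. Let
${\cal M}$ be the intersection complex of $X\times Z$ and
${\cal N}=\pi^*{\cal M}[er-1]$.

A point of $\bP$ is a non-zero map $E_x\to F^*$ up to scalars. The maps of
rank $i$ form a stratum which is smooth over $X\times G$ and has codimension
$(e-i)(r-i)$. On it ${\cal N}$ lies in perverse degrees $\leq-(e-i)(r-i)$.
The fibres of $\psi$ on this stratum have dimension $(l-1)(r-i)$. By the
assumption on $e$, this is at most $(e-i)(r-i)$. Hence $\psi_*{\cal N}$ lies
in perverse degrees $\leq0$ [BBD, 4.2.4]. By (a) and (b),
$\grDR\,{\cal N}\otimes\cO(k)$ has no hypercohomology in positive degrees,
for any $m$.

As $\pi$ is smooth, $\grDR\,{\cal N}$ has a filtration with graded pieces
$$\pi^*{\rm gr}^F_{m+i}{\rm DR}\,{\cal M}\otimes\Omega^i_\pi\,[er-1-i]\ .$$
Choose $m$ such that $m+k-1$ is the first index at which the complex of
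${\cal M}$ is non-zero. Then the pieces with $i<k-1$ vanish. By Bott's
formula, $R\pi_*\Omega^i_\pi(k)$ is zero for $i\geq k$ and equals
$\Lambda^k(E\boxtimes F)$ for $i=k-1$. Together with (c) this gives
(\ref{goal}). $\hfill\Box$
\medskip

We turn to Theorem 2.5. Let $e>r\ell$ and $\nu\in{\cal T}_r$, and let $i\geq1$
be the number of complete rows in $\kappa^r$. Then
$\ell(\nu)\leq\ell-i+1$. Each empty row of $\nu$ contributes $r$ to
$f(\nu,e)$. Also $2a_r\leq ri$, because $\kappa^r$ has at most $i+1$ rows, of
non-increasing lengths. Therefore
\begin{equation}\label{low}
f(\nu,e)-2a_r\geq r(e-\ell+i-1)-ri=r(e-\ell-1)>(r-1)e-k\ .
\end{equation}
So Theorem 2.4 applies for all $q$ with $q-a_r\geq f(\nu,e)-2a_r$.
Proposition 4.2 applies to every $\nu\in{\cal T}_r$ and gives the inequality
$\leq$ in (i). By Lemmas 4.1 and 2.6 there is an ample $E$ of rank $e$ with
$H^{n,f(\nu,e)}(X,S_\nu E)\neq0$. This gives the inequality $\geq$.

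By Lemma 2.6, $v_\lambda(e,a)$ is non-decreasing in $a$. So (ii) follows from
(i), (\ref{low}) and (\ref{up}).

For (iii) let $\kappa$ consist of the first $\rho$ rows of $\lambda$, and let
$F$ have rank $e-\ell+\rho$. Then $S_\kappa F$ is a direct summand of
$S_\lambda(F\oplus\cO^{\ell-\rho})$. Lemmas 3.6 and 2.6 give
$$v_\lambda(e,a)\geq|\kappa|(e-\ell+\rho-1)-2w(\kappa)
\quad\mbox{for }a\geq w(\kappa)\ .$$
For a hook take $\rho=\min(\ell,\delta(a))$, and for $a\geq w(\lambda)$ take
$\rho=\ell$. In both cases the right hand side is $\beta(a)$. For
$\lambda=(t^\ell)$ it is $t\rho(e-\ell)$. This again equals $\beta(a)$, since
more than $t\rho$ boxes of $\lambda$ cannot have $w\leq a$. $\hfill\Box$
\medskip

Remarks: Apart from the cases in Theorem 2.5 (iii), the exact value of
$v_\lambda(e,a)$ is not determined here when $e\leq r\ell$, or when $a$ lies
strictly between $a_r$ and $a_{r+1}$. Nor do we find the best bound when
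$n-p$ and $n-q$ are both prescribed and close to each other.
\medskip

Theorem 2.2 of [LN1] also allows weaker positivity, such as ampleness of
$\Lambda^2E$, at the price of lower bounds on $k$. We have not extended that
part. However, our examples show that those lower bounds cannot simply be
dropped. By Theorem 2.5 (iii) there is an ample $F$ of rank $3$ with
$H^{n-1,3}(X,\Lambda^2F)\neq0$. After a finite cover $\det F=M^2$. For
$E=F^*\otimes M$, the bundle $\Lambda^2E=F$ is ample and
$\Gamma^1_4E=\Lambda^2F$. Here $p+q-n=2$, while the formula of [LN1] with
$m=2$ would give vanishing for $p+q-n>1$.
\bigskip

{\bf References.}

\begin{itemize}

\item[{[BBD]}] A. Beilinson, J. Bernstein, P. Deligne, {\it Faisceaux
pervers}, Ast\'erisque {\bf 100} (1982).

\item[{[B-G]}] S. Bloch, D. Gieseker, {\it The positivity of the Chern
classes of an ample vector bundle}, Invent. Math. {\bf 12} (1971), 112-117.

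\item[{[Bo]}] A. Borel, {\it Compact Clifford-Klein forms of symmetric
spaces}, Topology {\bf 2} (1963), 111-122.

\item[{[Ch]}] P.-E. Chaput, {\it Th\'eor\`emes d'annulation et lieux de
d\'eg\'en\'erescence en petit corang}, Doc. Math. {\bf 9} (2004), 499-525.

\item[{[E-L]}] L. Ein, R. Lazarsfeld, {\it Syzygies and Koszul cohomology of
smooth projective varieties of arbitrary dimension}, Invent. Math. {\bf 111}
(1993), 51-67.

\item[{[KMM]}] Y. Kawamata, K. Matsuda, K. Matsuki, {\it Introduction to the
minimal model problem}, Adv. Stud. Pure Math. {\bf 10} (1987), 283-360.

\item[{[La]}] F. Laytimi, {\it On degeneracy loci}, Int. J. Math. {\bf 7}
(1996), 745-754.

\item[{[LN1]}] F. Laytimi, W. Nahm, {\it Vanishing theorems for products of
exterior and symmetric powers}, arXiv:math/9809064.

\item[{[LN2]}] F. Laytimi, W. Nahm, {\it A generalization of Le Potier's
vanishing theorem}, Manuscripta Math. {\bf 113} (2004), 165-189.

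\item[{[LN3]}] F. Laytimi, W. Nahm, {\it A vanishing theorem}, Nagoya Math.
J. {\bf 180} (2005), 35-43.

\item[{[LN4]}] F. Laytimi, W. Nahm, {\it A general vanishing theorem},
arXiv:1211.6283.

\item[{[Laz]}] R. Lazarsfeld, {\it Positivity in algebraic geometry I},
Springer, 2004.

\item[{[Mac]}] I.G. Macdonald, {\it Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\item[{[Ma]}] L. Manivel, {\it Vanishing theorems for ample vector bundles},
Invent. Math. {\bf 127} (1997), 401-416.

\item[{[PLS]}] Th. Peternell, J. Le Potier, M. Schneider, {\it Vanishing
theorems, linear and quadratic normality}, Invent. Math. {\bf 87} (1987),
573-586.

\item[{[Sa1]}] M. Saito, {\it Modules de Hodge polarisables}, Publ. RIMS
{\bf 24} (1988), 849-995.

\item[{[Sa2]}] M. Saito, {\it Mixed Hodge modules}, Publ. RIMS {\bf 26}
(1990), 221-333.

\item[{[Sa3]}] M. Saito, {\it On Koll\'ar's conjecture}, Proc. Sympos. Pure
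Math. {\bf 52}, Part 2 (1991), 509-517.

\item[{[So]}] A.J. Sommese, {\it Submanifolds of abelian varieties}, Math.
Ann. {\bf 233} (1978), 229-256.

\end{itemize}

\end{document}
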